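\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\id}{Id}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Real}{\mathbb R}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short construction of conservative solutions]{A short construction of
global conservative solutions of the Camassa--Holm equation with nonvanishing
asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35Q53; Secondary: 35D30, 35B30}
\keywords{Camassa--Holm equation, conservative solutions, step-like data}

\begin{abstract}
We give a short, self-contained proof of the theorem of Grunert, Holden, and
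Raynaud that the Camassa--Holm equation has a continuous semigroup of global
conservative solutions for data with different limits at plus and minus
infinity.
\end{abstract}
\maketitle

\section{Introduction}

Solutions of the Cauchy problem for the Camassa--Holm (CH) equation \cite{CH},
\begin{equation}\label{eq:CH}
  u_t-u_{txx}+\kappa u_x+3uu_x-2u_xu_{xx}-uu_{xxx}=0,
\end{equation}
can break in finite time \cite{CE}, and energy may then concentrate on a set of
measure zero. A conservative solution is a continuation that retains this
energy.

For data in $H^1(\Real)$, such solutions were constructed by Bressan and
Constantin \cite{BC} and by Holden and Raynaud \cite{HR}. Grunert, Holden, and
Raynaud extended the construction to nonvanishing asymptotics \cite{GHR} and
then to the two-component system \cite{GHR2}. Following Lenells' work on the
Hunter--Saxton equation \cite{Len}, Lee \cite{Lee} simplified the existence
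proof on the circle by using the square root of the Jacobian of the flow. He
does not treat singular initial energy or the continuity of the semigroup.
Eckhardt and Kostenko \cite{EK} handle step-like data by inverse spectral
theory, assuming exponential decay at one end.

Here we give a simpler proof of the main result of \cite{GHR}, Theorem~5.2
there and Theorem~\ref{th:main} below. The data consist of a function $u_0$ that
differs from a smooth step by an element of $H^1(\Real)$, and a finite measure
$\mu_0$ with absolutely continuous part $u_{0,x}^2\,dx$. The theorem provides
global conservative solutions which form a semigroup, continuous in a metric
$d_\D$ defined through Lagrangian coordinates. The proof in \cite{GHR} carries
a partition function through all its estimates, and refers to \cite{HR} for the
proofs of nine further statements and of the weak formulation.

We also solve an ordinary differential equation along characteristics, using
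Lee's variables. Three observations remove most of the remaining work.

First, the nonlocal terms can be written so that their integrands contain a
factor $u_x$. The vector field then involves neither the limits at infinity nor
the partition function, and its Lipschitz continuity is immediate
(Lemma~\ref{lem:I}).

Second, for each constant $k$ the density $(u-k)^2+u_x^2$ obeys a conservation
law. We take $k$ equal to the left limit on one side of a characteristic and to
the right limit on the other. The resulting energy changes only through the
jump of the flux at that characteristic, in which the cubic terms cancel. This
gives global existence. The same law, read as a polynomial in $k$, gives both
the weak form of the equation and the transport of energy.

Third, the squared $L^2$ norm of the derivatives entering $d_\D$ equals the
total mass of the measure. Their strong convergence therefore follows from
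their weak convergence (Lemma~\ref{lem:cont}). No estimates of derivatives of
inverse relabelings are needed, nor the scale of sets $\F_\alpha$ on which such
estimates are made in \cite{HR,GHR}.

Several ingredients are borrowed. The mappings $L$ and $M$, the relabeling
\eqref{eq:f}, and the convolution form of the nonlocal terms come from
\cite{HR}. The angle $\arctan u_x$ comes from \cite{BC}, and the argument that
the zeros of the square root are simple from \cite{Len,Lee}. Splitting the
Green function into its two halves is classical, see \cite{CE}. Gronwall's
lemma is applied to a renormalized energy already in \cite{GHR}. The pointwise
identity behind the third observation appears in \cite{GHR,GGH}, and
\cite{GGH} uses convergence of norms to improve convergence in a related
setting. No result of these papers is used in the proof. We rely only on
elementary real analysis and the Picard--Lindel\"of theorem in Banach spaces.

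\section{Eulerian coordinates}

Replacing $u$ by $u(t,x-\kappa t/2)+\kappa/2$ turns \eqref{eq:CH} into the
equation with $\kappa=0$. Since we allow arbitrary limits at both ends, it
suffices to study that case, which we write as
\begin{equation}\label{eq:sys}
  u_t+uu_x+P_x=0,\qquad P-P_{xx}=u^2+\tfrac12u_x^2.
\end{equation}

Function spaces are over $\Real$ unless indicated otherwise. Let $V$ be the
Banach algebra of bounded continuous functions with derivative in $L^2$, normed
by $\norm{v}_{L^\infty}+\norm{v'}_{L^2}$. Fix a smooth nondecreasing $\chi$ with
$\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Let $H_\infty$ be the
Banach space of functions
\begin{equation*}
  u(x)=\bar u(x)+c_-\chi(-x)+c_+\chi(x),\qquad
  \norm{u}_{H_\infty}=\norm{\bar u}_{H^1}+\abs{c_-}+\abs{c_+},
\end{equation*}
where $\bar u\in H^1$ and $c_\pm\in\Real$. The inclusions
$H^1\subset H_\infty\subset V$ are continuous, and $u-c_\pm\in H^1(\Real_\pm)$
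on the two half-lines.

\begin{definition}
We write $(u,\mu)\in\D$ if $u\in H_\infty$ and $\mu$ is a finite nonnegative
Borel measure on $\Real$ with absolutely continuous part $u_x^2\,dx$.
\end{definition}

We will use one inequality repeatedly. If $v\in V$ and $f,g$ are continuous
functions with $\abs{f-\id}\le r$ and $\abs{g-\id}\le r$, then
\begin{equation}\label{eq:comp}
  \norm{v\circ f-v\circ g}_{L^2}^2\le
  2r\norm{f-g}_{L^\infty}\norm{v'}_{L^2}^2 .
\end{equation}
To see this, integrate the Cauchy--Schwarz bound
$\abs{v(f(\xi))-v(g(\xi))}^2\le\norm{f-g}_{L^\infty}
\int_{\xi-r}^{\xi+r}\abs{v'}^2$ over $\xi$.

\section{Global solutions in Lagrangian variables}

We begin with a formal computation, which serves only to motivate the
definitions. Let $y_t=u(t,y)$, $U=u(t,y)$, $a^2=y_\xi$, and $b=a\,u_x(t,y)$. Then
\eqref{eq:sys} gives $U_t=-P_x(t,y)$, $a_t=b/2$, and $b_t=-(P-u^2)(t,y)\,a$. The
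nonlocal terms are determined by
\begin{equation*}
  (1\pm\partial_x)\,\tfrac12(P-u^2\mp P_x)=\tfrac14u_x^2\mp uu_x .
\end{equation*}

Accordingly, set
\begin{equation*}
  K=L^2\cap L^4,\qquad B_0=V\times H_\infty\times K\times K,\qquad
  B=(\id,0,1,0)+B_0,
\end{equation*}
and give the affine space $B$ the distance of $B_0$. For $X=(y,U,a,b)\in B$ we
write $\zeta=y-\id$ and define
\begin{equation}\label{eq:I}
  I_\pm(\xi)=\int_{\pm(\xi-\eta)>0}e^{\mp(y(\xi)-y(\eta))}
  \bigl(\tfrac14b^2\mp Uab\bigr)(\eta)\,d\eta .
\end{equation}
The functions $R=I_++I_-$ and $Q=I_--I_+$ stand for $P-u^2$ and $P_x$, and our
system is
\begin{equation}\label{eq:ode}
  y_t=U,\qquad U_t=-Q,\qquad a_t=\tfrac12b,\qquad b_t=-Ra .
\end{equation}

\begin{lemma}\label{lem:I}
The maps $X\mapsto I_\pm$ from $B$ to $H^1$ are Lipschitz on bounded sets, and
\begin{equation}\label{eq:der}
  R_\xi=Qy_\xi-2Uab,\qquad Q_\xi=Ry_\xi-\tfrac12b^2 .
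\end{equation}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:factor}
  I_\pm=e^{\mp\zeta}(1\pm\partial_\xi)^{-1}
  \Bigl[e^{\pm\zeta}\bigl(\tfrac14b^2\mp Ub\mp U(a-1)b\bigr)\Bigr].
\end{equation}
The operators $(1\pm\partial_\xi)^{-1}\colon L^2\to H^1$ are bounded. So are the
products $K\times K\to L^2$, $L^\infty\times L^2\to L^2$, and
$V\times H^1\to H^1$. The exponential is Lipschitz on bounded subsets of the
Banach algebra $V$. This proves the first claim, and differentiating
\eqref{eq:I} gives \eqref{eq:der}.
\end{proof}

\begin{definition}
Let $\F$ be the set of $X\in B$ such that, almost everywhere,
\begin{equation}\label{eq:F}
  y_\xi=a^2,\qquad U_\xi=ab,\qquad C^{-1}\le a^2+b^2\le C
\end{equation}
for some constant $C>0$ depending on $X$.
\end{definition}

\begin{theorem}\label{th:global}
For every $X_0\in\F$, the system \eqref{eq:ode} has a unique solution
$X(t)=S_tX_0$ in $C^1(\Real,B)$ with $X(0)=X_0$. The maps $S_t$ form a group on
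$\F$, and $(t,X_0)\mapsto S_tX_0$ is continuous. Moreover, the limits $c_\pm$ of
$U$ do not depend on time, $a(t,\xi)\ne0$ for almost every $(t,\xi)$, and for
every $k\in\Real$,
\begin{equation}\label{eq:law}
  \partial_te_k=\partial_\xi J_k,\qquad e_k=(U-k)^2a^2+b^2,\quad
  J_k=(U-k)(k^2-U^2-2R).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:I}, and since $Ra=R+R(a-1)$, the right-hand side of
\eqref{eq:ode} maps $B$ to $B_0$ and is Lipschitz on bounded sets. Hence there
is a unique maximal solution, it depends continuously on $(t,X_0)$, and it is
global if it stays bounded on bounded time intervals. The limits $c_\pm$ are
constant because $U_t\in H^1$.

\emph{Step 1. The solution stays in $\F$.} By \eqref{eq:der}, the $L^2$-valued
functions $p=y_\xi-a^2$ and $q=U_\xi-ab$ satisfy $p_t=q$ and $q_t=-Rp$. They
vanish initially, hence always. Next, by Fubini's theorem applied to the
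integrated equations, $a$ and $b$ have jointly measurable representatives that
solve the last two equations of \eqref{eq:ode} classically in $t$ for almost
every $\xi$. Thus
\begin{equation}\label{eq:ab}
  \abs{(a^2+b^2)_t}=\abs{(1-2R)ab}\le
  \bigl(\tfrac12+\norm{R}_{L^\infty}\bigr)(a^2+b^2),
\end{equation}
and so $X(t)\in\F$. In particular, $a_t=b/2\ne0$ wherever $a=0$. The zeros of
$t\mapsto a(t,\xi)$ are therefore isolated, and $a\ne0$ almost everywhere.

\emph{Step 2. The conservation law.} Since $ab=U_\xi$ and
$Qa^2=R_\xi+2UU_\xi$, we have in $L^1_{\rm loc}$
\begin{align*}
  \partial_te_k&=-2(U-k)Qa^2+\bigl((U-k)^2-2R\bigr)ab\\
  &=-2\bigl((U-k)R\bigr)_\xi-(U-k)(3U+k)U_\xi=\partial_\xi J_k .
\end{align*}

\emph{Step 3. The energy.} Let
\begin{equation*}
  \E(t)=\int_{-\infty}^0e_{c_-}\,d\xi+\int_0^\infty e_{c_+}\,d\xi .
\end{equation*}
On $\Real_\pm$ we have
$(U-c_\pm)^2\le\int_{\Real_\pm}2\abs{(U-c_\pm)ab}\,d\xi\le\E$. Since
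$\int_\Real e^{-2\abs{y(\xi)-y(\eta)}}a^2(\eta)\,d\eta=1$, the Cauchy--Schwarz
inequality gives $\abs{I_\pm}\le\frac14\E+\norm{U}_{L^\infty}\E^{1/2}$. Hence
\begin{equation}\label{eq:sup}
  \norm{U}_{L^\infty}^2+\norm{R}_{L^\infty}+\norm{b}_{L^2}^2\le C(1+\E),
\end{equation}
where, in this step, $C$ denotes constants depending only on $c_\pm$. The
functions $e_{c_\pm}$ are $C^1$ in time with values in $L^1(\Real_\pm)$, and
$J_{c_\pm}\to0$ as $\xi\to\pm\infty$. So \eqref{eq:law} yields
\begin{align*}
  \E'(t)&=(J_{c_-}-J_{c_+})(t,0)\\
  &=\bigl[(c_--c_+)(U^2+2R)+(c_-^2-c_+^2)U\bigr](t,0)-c_-^3+c_+^3 .
\end{align*}
By \eqref{eq:sup}, $\abs{\E'}\le C(1+\E)$.

\emph{Step 4. Global existence.} On a bounded time interval, Gronwall's lemma
now bounds the left-hand side of \eqref{eq:sup}. Then $\norm{\zeta}_{L^\infty}$
and $\norm{a-1}_{L^2}$ are bounded by \eqref{eq:ode}, and
$\norm{a^2+b^2}_{L^\infty}$ by \eqref{eq:ab}. Hence $a-1$ and $b$ are bounded in
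$K$, and $\zeta$ is bounded in $V$ because $\zeta_\xi=a^2-1$. Finally,
\eqref{eq:factor} bounds $U_t=-Q$ in $H^1$ in terms of these quantities and
$\norm{U}_{L^\infty}$. Thus $X(t)$ is bounded in $B$.
\end{proof}

\section{From Lagrangian to Eulerian coordinates and back}

We write $y_\#m$ for the image of a measure $m$ under $y$. If $X\in\F$, then $y$
is Lipschitz, nondecreasing, and onto, and testing on intervals shows that
\begin{equation}\label{eq:push}
  y_\#(a^2\,d\xi)=dx .
\end{equation}

\begin{lemma}\label{lem:M}
Let $X\in\F$.

\textup{(i)} If $W\in V$ and $W_\xi=aw$ with $w\in L^2$, then $W=v\circ y$ for a
unique $v\in V$, and $a\,(v_x\circ y)=w\,1_{\{a\ne0\}}$ almost everywhere.

\textup{(ii)} The relations $u\circ y=U$ and $\mu=y_\#(b^2\,d\xi)$ define an
element $M(X)=(u,\mu)$ of $\D$. We have $u-U\in H^1$, with a bound that is
uniform on bounded subsets of $\F$. If $a\ne0$ almost everywhere, then
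$\mu=u_x^2\,dx$.
\end{lemma}

\begin{proof}
Only countably many fibers $y^{-1}(x)$ are nondegenerate intervals, and $a=0$
almost everywhere on them. Choose Borel representatives, with $a=0$ everywhere
on these fibers. Put $\ell(x)=\min y^{-1}(x)$ and $Z=\{a\circ\ell=0\}$. Then
$\ell(y(\xi))=\xi$ whenever $a(\xi)\ne0$, and $y^{-1}(Z)=\{a=0\}$. By
\eqref{eq:push}, $Z$ is a null set.

(i) Let $\omega=(w/a)\circ\ell$ outside $Z$ and $\omega=0$ on $Z$. Then
$a\,(\omega\circ y)=w\,1_{\{a\ne0\}}$, so \eqref{eq:push} gives
$\norm{\omega}_{L^2}\le\norm{w}_{L^2}$ and
\begin{equation*}
  \int_{y(\xi)}^{y(\xi')}\omega\,dx=\int_\xi^{\xi'}aw\,d\eta=W(\xi')-W(\xi).
\end{equation*}
Take for $v$ the appropriate primitive of $\omega$.

(ii) Part (i) gives $u\in V$ with $\norm{u_x}_{L^2}\le\norm{b}_{L^2}$ and
$\mu=u_x^2\,dx+y_\#(b^21_{\{a=0\}}\,d\xi)$. The last measure is carried by $Z$,
so it is singular. The function $u-U=u-u\circ y$ is bounded in $L^2$ by
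\eqref{eq:comp}, and its derivative is $u_x-U_\xi\in L^2$. In particular,
$u\in H_\infty$.
\end{proof}

\begin{definition}
For $(u,\mu)\in\D$ put $F(x)=x+\mu((-\infty,x))$, and let $L(u,\mu)=(y,U,h)$,
where
\begin{equation*}
  y(\xi)=\sup\{x\mid F(x)<\xi\},\qquad U=u\circ y,\qquad h=1-y_\xi .
\end{equation*}
If $L(\tilde u,\tilde\mu)=(\tilde y,\tilde U,\tilde h)$, we set
\begin{equation*}
  d_\D\bigl((u,\mu),(\tilde u,\tilde\mu)\bigr)=
  \norm{y-\tilde y}_V+\norm{U-\tilde U}_{H_\infty}+\norm{h-\tilde h}_{L^2}.
\end{equation*}
\end{definition}

Since $F$ is strictly increasing and left continuous,
\begin{equation}\label{eq:fiber}
  y(\xi)=x\quad\Longleftrightarrow\quad F(x)\le\xi\le F(x+).
\end{equation}
The next lemma shows that $L$ is well defined and injective and that $d_\D$ is
finite. Thus $d_\D$ is a metric.

\begin{lemma}\label{lem:L}
For every $(u,\mu)\in\D$ there is $X=(y,U,a,b)\in\F$ with $a^2+b^2=1$,
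$M(X)=(u,\mu)$, and $L(u,\mu)=(y,U,b^2)$. In particular, $y$ and $U$ are
$1$-Lipschitz, and $h=b^2$ satisfies
\begin{equation}\label{eq:mass}
  \norm{h}_{L^2}^2+\norm{U_\xi}_{L^2}^2=\mu(\Real).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:fiber}, $y$ is nondecreasing and onto, hence continuous, and we
have $\abs{y-\id}\le\mu(\Real)$ and $y_\#(d\xi)=dx+\mu$. Let $Z$ be a Borel null
set carrying the singular part of $\mu$. Put $\theta=\arctan u_x$ outside $Z$,
$\theta=\pi/2$ on $Z$, and $(a,b)=(\cos\theta,\sin\theta)\circ y$. Multiplying
$dx+\mu$ by $\cos^2\theta$, $\cos\theta\sin\theta$, and $\sin^2\theta$, we find
\begin{equation*}
  y_\#(a^2\,d\xi)=dx,\qquad y_\#(ab\,d\xi)=u_x\,dx,\qquad y_\#(b^2\,d\xi)=\mu
\end{equation*}
on bounded sets. Evaluate the first two identities on $[y(\xi),y(\xi')]$. The
preimage of this interval differs from $[\xi,\xi']$ only within fibers over
atoms of $\mu$, where $a=0$. Hence $y$ and $U$ are primitives of $a^2$ and $ab$.
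The third identity gives $b\in L^2$. As $0\le1-a\le b^2\le1$, we get
$a-1,b\in K$ and $y-\id\in V$, while $U-u\in H^1$ by \eqref{eq:comp}. So
$X\in\F$ and $M(X)=(u,\mu)$. Finally, $h^2+U_\xi^2=b^4+a^2b^2=b^2$, which gives
\eqref{eq:mass}.
\end{proof}

Now let $X\in\F$ be arbitrary, and write $L(M(X))=(\hat y,\hat U,\hat h)$. Then
\begin{equation}\label{eq:f}
  y=\hat y\circ f,\qquad U=\hat U\circ f,\qquad\text{where}\quad
  f(\xi)=y(\xi)+\int_{-\infty}^\xi b^2\,d\eta .
\end{equation}
Indeed, for $x=y(\xi)$ we have $\{y<x\}\subset(-\infty,\xi)\subset\{y\le x\}$.
Thus $F(x)\le f(\xi)\le F(x+)$, and $\hat y(f(\xi))=x$ by \eqref{eq:fiber}. Note
that $f-\id$ is bounded and $f_\xi=a^2+b^2$, so $f$ is an increasing
bi-Lipschitz map of $\Real$ onto itself.

\begin{lemma}\label{lem:relabel}
If $X,\tilde X\in\F$ and $M(X)=M(\tilde X)$, then $M(S_tX)=M(S_t\tilde X)$ for
all $t$.
\end{lemma}

\begin{proof}
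Let $\varphi=f^{-1}\circ\tilde f$. By \eqref{eq:f},
$(\tilde y,\tilde U,\tilde f)=(y,U,f)\circ\varphi$. Differentiation gives
\begin{equation*}
  (\tilde a^2,\tilde a\tilde b,\tilde b^2)
  =\varphi_\xi\cdot(a^2,ab,b^2)\circ\varphi,
\end{equation*}
so $(\tilde a,\tilde b)=\rho\cdot(a,b)\circ\varphi$ for a measurable function
$\rho$ with $\rho^2=\varphi_\xi$. In other words, $\tilde X=AX$ for the linear
map
\begin{equation*}
  A(v_1,v_2,v_3,v_4)=\bigl(v_1\circ\varphi,\ v_2\circ\varphi,\
  \rho\,(v_3\circ\varphi),\ \rho\,(v_4\circ\varphi)\bigr).
\end{equation*}
This map is bounded on $B_0$, by a change of variables and, for the factor
$H_\infty$, by \eqref{eq:comp}. It therefore maps $B=X+B_0$ into
$\tilde X+B_0=B$. Substitution in \eqref{eq:I} shows that $A$ replaces $I_\pm$
by $I_\pm\circ\varphi$, so it takes solutions of \eqref{eq:ode} to solutions. By
uniqueness, $S_t\tilde X=AS_tX$. The same substitution shows that
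$M(AS_tX)=M(S_tX)$.
\end{proof}

\begin{lemma}\label{lem:cont}
We have $(u_n,\mu_n)\to(u,\mu)$ in $(\D,d_\D)$ if and only if there are
$X_n\to X$ in $\F$ with $M(X_n)=(u_n,\mu_n)$ and $M(X)=(u,\mu)$.
\end{lemma}

\begin{proof}
Suppose that $(u_n,\mu_n)\to(u,\mu)$, and take $X_n$ and $X$ from
Lemma~\ref{lem:L}. Their first two components converge by the definition of
$d_\D$. Put $z=a+\mathrm{i}b$ and $z_n=a_n+\mathrm{i}b_n$. These functions have
modulus one, and $z_n^2-z^2\to0$ in $L^2$ because $z^2=1-2h+2\mathrm{i}U_\xi$.
Change the sign of $z_n$ wherever $\operatorname{Re}(z_n\bar z)<0$. This affects
neither \eqref{eq:F} nor $M(X_n)$. Afterwards $\abs{z_n+z}\ge1$, so
$\abs{z_n-z}\le\abs{z_n^2-z^2}\le2$. Hence $z_n-z$ belongs to $L^2\cap L^4$ and
tends to zero there. Thus $X_n\in\F$ and $X_n\to X$.

Conversely, let $X_n\to X$ in $\F$, and use the notation of \eqref{eq:f}. Then
$f_n\to f$ uniformly. Since $f_n$ is onto and $\hat y$ is $1$-Lipschitz,
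\begin{equation*}
  \norm{\hat y_n-\hat y}_{L^\infty}=\norm{y_n-\hat y\circ f_n}_{L^\infty}
  \le\norm{y_n-y}_{L^\infty}+\norm{f-f_n}_{L^\infty}\to0 .
\end{equation*}
In the same way, $v_n=\hat U_n-\hat U\to0$ uniformly. Therefore
$(\hat h_n,\hat U_{n,\xi})\to(\hat h,\hat U_\xi)$ as distributions. By
\eqref{eq:mass}, their norms in $L^2\times L^2$ converge as well, since
$\mu_n(\Real)=\norm{b_n}_{L^2}^2\to\norm{b}_{L^2}^2=\mu(\Real)$. In a Hilbert
space, weak convergence and convergence of the norms imply strong convergence.
So $\hat h_n\to\hat h$ and $v_n'\to0$ in $L^2$, and $\hat y_n-\hat y\to0$ in
$V$. Finally, by \eqref{eq:f},
\begin{equation*}
  v_n-(U_n-U)=(v_n-v_n\circ f_n)+(\hat U\circ f-\hat U\circ f_n).
\end{equation*}
The right-hand side tends to zero in $L^2$ by \eqref{eq:comp}. The derivative of
the left-hand side also tends to zero in $L^2$. Hence $v_n-(U_n-U)\to0$ in
$H^1$, and $v_n\to0$ in $H_\infty$.
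\end{proof}

\section{The semigroup of conservative solutions on $\D$}

By Lemmas~\ref{lem:L} and~\ref{lem:relabel}, for each $t\in\Real$ there is a
unique map $T_t\colon\D\to\D$ with
\begin{equation}\label{eq:T}
  T_t\circ M=M\circ S_t .
\end{equation}
We use the notion of solution of \cite[Definition~5.1]{GHR}. Double integrals
are taken over $[0,\infty)\times\Real$.

\begin{definition}
A function $u\in L^\infty_{\rm loc}([0,\infty),H_\infty)$ is a weak global
solution if, together with a function $P$, it satisfies
\begin{gather}
  \iint\bigl[-u\phi_t+(uu_x+P_x)\phi\bigr]\,dx\,dt
  =\int_\Real u(0,x)\phi(0,x)\,dx,\label{eq:weak1}\\
  \iint\bigl[(P-u^2-\tfrac12u_x^2)\phi+P_x\phi_x\bigr]\,dx\,dt=0
  \label{eq:weak2}
\end{gather}
for all $\phi\in C_c^\infty([0,\infty)\times\Real)$. It is conservative if also
\begin{equation}\label{eq:weak3}
  (u^2+u_x^2)_t+\bigl(u(u^2+u_x^2)\bigr)_x=(u^3-2Pu)_x
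\end{equation}
as distributions on $(0,\infty)\times\Real$.
\end{definition}

\begin{theorem}\label{th:main}
The maps $T_t$ form a group on $\D$ that preserves the limits $c_\pm$, and
$(t,(u_0,\mu_0))\mapsto T_t(u_0,\mu_0)$ is continuous with respect to $d_\D$.
For $(u_0,\mu_0)\in\D$, let $(u,\mu)(t)=T_t(u_0,\mu_0)$. Then $u$ is a weak
global conservative solution of the CH equation, and $\mu(t)=u_x^2(t)\,dx$ for
almost every $t$. The measure $\nu=u^2\,dx+\mu$ satisfies
$\nu_t+(u\nu)_x=(u^3-2Pu)_x$, in the sense that
\begin{equation}\label{eq:weak4}
  \iint(\phi_t+u\phi_x)\,d\nu(t)\,dt-\iint(u^3-2Pu)\phi_x\,dx\,dt
  =-\int_\Real\phi(0,x)\,d\nu(0)
\end{equation}
for all $\phi\in C_c^\infty([0,\infty)\times\Real)$.
\end{theorem}

\begin{proof}
The group law follows from \eqref{eq:T} because $M$ is onto. Suppose that
$t_n\to t$ and that a sequence of data converges in $\D$. Lift the data to
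$X_n\to X$ by Lemma~\ref{lem:cont}. Then $S_{t_n}X_n\to S_tX$ by
Theorem~\ref{th:global}, so $T_{t_n}M(X_n)\to T_tM(X)$, again by
Lemma~\ref{lem:cont}. This proves continuity.

Now let $X(t)=S_tX_0$, where $M(X_0)=(u_0,\mu_0)$. By Theorem~\ref{th:global}
and Lemma~\ref{lem:M}(ii), $u(t)$ is locally bounded in $H_\infty$, its limits
are constant, and $\mu(t)=u_x^2(t)\,dx$ for almost every $t$. Since
$(R+U^2)_\xi=Qa^2$, Lemma~\ref{lem:M}(i) gives $P(t)\in V$ with
\begin{equation*}
  P\circ y=R+U^2,\qquad a\,(P_x\circ y)=aQ .
\end{equation*}
Both $u$ and $P$ are continuous in $(t,x)$, because $U$ and $R$ are continuous
and $(t,\xi)\mapsto(t,y(t,\xi))$ is continuous, proper, and onto. For
$\psi\in C_c^\infty(\Real)$ and every $t$, \eqref{eq:push} and \eqref{eq:der}
give
\begin{align*}
  \int P_x\psi_x\,dx=\int Q\,(\psi\circ y)_\xi\,d\xi
  &=\int(\tfrac12b^2-Ra^2)\,\psi\circ y\,d\xi\\
  &=\frac12\int\psi\,d\mu-\int(P-u^2)\psi\,dx .
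\end{align*}
Taking $\psi=\phi(t,\cdot)$ and integrating in time proves \eqref{eq:weak2}.

Next, \eqref{eq:law} and an integration by parts give
\begin{equation*}
  \frac{d}{dt}\int\phi(t,y)\,e_k\,d\xi
  =\int\bigl(\phi_t(t,y)+U\phi_x(t,y)\bigr)e_k\,d\xi
  -\int\phi_x(t,y)\,J_k\,a^2\,d\xi .
\end{equation*}
Put $\nu_k=y_\#(e_k\,d\xi)=(u-k)^2\,dx+\mu$. Integrating in time, we obtain
\begin{multline*}
  \iint(\phi_t+u\phi_x)\,d\nu_k(t)\,dt
  -\iint(u-k)(u^2+k^2-2P)\phi_x\,dx\,dt\\
  =-\int_\Real\phi(0,x)\,d\nu_k(0).
\end{multline*}
For $k=0$ this is \eqref{eq:weak4}, which implies \eqref{eq:weak3} because
$\mu(t)=u_x^2(t)\,dx$ for almost every $t$. Both sides are polynomials in $k$,
and equating the coefficients of $k$ gives
\begin{equation*}
  -\iint\bigl[u\phi_t+(\tfrac12u^2+P)\phi_x\bigr]\,dx\,dt
  =\int_\Real u_0(x)\phi(0,x)\,dx .
\end{equation*}
After an integration by parts in $x$, this is \eqref{eq:weak1}.
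\end{proof}

\section{Comparison with the original construction}

We finally check that Theorem~\ref{th:main} contains \cite[Theorem~5.2]{GHR},
with the same metric and the same semigroup. Nothing above depends on this
section.

The phase space of \cite{GHR} is the invariant subset $c_-=0$ of $\D$, and its
metric is the restriction of $d_\D$. In places, \cite{GHR} subtracts
$c_+\chi\circ y$ rather than $c_+\chi$ from $U$. This gives the same topology,
since $\zeta\mapsto\chi\circ(\id+\zeta)-\chi$ is continuous from $V$ to $H^1$.

Let $X(t)$ solve \eqref{eq:ode} with the data of Lemma~\ref{lem:L}, and put
$h=b^2$. Integrating the term $Uab=\frac12(U^2)_\xi$ in \eqref{eq:I} by parts,
we get
\begin{equation*}
  I_\pm(\xi)+\tfrac12U^2(\xi)=\frac14\int_{\pm(\xi-\eta)>0}
  e^{-\abs{y(\xi)-y(\eta)}}\,(2U^2y_\xi+h)(\eta)\,d\eta .
\end{equation*}
So $R+U^2$ and $Q$ are the Lagrangian functions denoted by $P$ and $Q$ in
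\cite{GHR}. The curve $(y-\id,U,h)$ is $C^1$ in $V\times H_\infty\times L^2$ and,
in that notation, satisfies
\begin{equation*}
  y_t=U,\qquad U_t=-Q,\qquad h_t=2(U^2-P)U_\xi,\qquad
  (y,U,h)|_{t=0}=L(u_0,\mu_0).
\end{equation*}
The semigroup of \cite{GHR} is defined by solving this problem and setting
$u\circ y=U$ and $\mu=y_\#(h\,d\xi)$. It therefore coincides with $T_t$.

\end{document}
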